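\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\rvC}{\mathsf{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title{The Capacity of Gaussian Diamond Networks with Feedback under Expected Power Constraints and with Non-Vanishing Error Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a source that reaches $K$ relays over links of finite capacity. The relays transmit to a destination over a Gaussian multiple access channel (MAC), whose output is fed back to the source and the relays. Without feedback, the known bounds on the capacity of this diamond network leave a gap even for two identical relays. With feedback, we obtain two complete solutions. First, for any number of identical relays, any power $P$ and any link capacity $\Gamma$, the capacity is
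\[
\min\Big\{K\Gamma,\ \arsinh\Big(\tfrac K2\sqrt{P(1-e^{-2\Gamma})}\Big),\ \tfrac12\ln(1+K^2P)\Big\},
\]
which can be strictly below the cut-set bound. Second, for two relays with arbitrary powers and links, the capacity equals the cut-set bound. We also find the capacity of an open set of asymmetric networks for every $K\ge3$. In all these cases we determine the $\eps$-capacity under expected power constraints, which is obtained by dividing the powers by $1-\eps$. The coding scheme reuses all the dependence that is left among the relays after each transmission. The converse combines a change of measure with a transport inequality for the Gaussian MAC.
\end{abstract}

\section{Introduction}
Feedback leaves the capacity of a memoryless point-to-point channel unchanged \cite{Sha56}. In a network it can raise the capacity, and it can also make the capacity easier to find. Cover and El Gamal \cite{CEG79} showed that with feedback the cut-set bound is achievable on every single-relay channel. Ozarow \cite{Ozarow} showed the same for the two-user Gaussian MAC. Truong, Fong and Tan \cite{TFT} extended Ozarow's theorem to an error probability $\eps$ that does not vanish: under expected power constraints, each power $P_j$ is replaced by $P_j/(1-\eps)$. They asked for the $\eps$-capacities of other networks with feedback, relay channels among them.

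With several relays, the first obstacle is the capacity itself. The argument of \cite{CEG79} lets the relay learn the whole message. Relays with limited incoming links cannot do this, yet they gain from sending correlated signals. The basic model for this conflict is the \emph{multiple access diamond network} \cite{TK07,KLC15,SBK16}. A source is connected to relay $j$ by a noiseless link of $\Gamma_j$ nats per channel use, and the destination observes
\begin{equation}
Y=X_1+\dots+X_K+Z,\qquad Z\sim\mathcal N(0,1). \label{eq:channel}
\end{equation}
This is also the downlink of a cloud radio access network with one user.

This paper makes two main contributions. We find the capacity and the $\eps$-capacity of this network with output feedback for any number of identical relays, and we do the same for two arbitrary relays. Both results hold for all powers and all link capacities. To our knowledge, neither capacity was previously known over the full parameter range, even for $\eps=0$.

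\subsection{Elaborations on the Main Contributions}
Write $\rvC(x):=\frac12\ln(1+x)$. Our first result is that $K$ relays with power $P$ and link capacity $\Gamma$ have capacity
\begin{equation}
F_K(P,\Gamma):=\min\Big\{K\Gamma,\ \arsinh\Big(\tfrac K2\sqrt{P(1-e^{-2\Gamma})}\Big),\ \rvC(K^2P)\Big\}. \label{eq:FK}
\end{equation}
The first term is the total link capacity and the last is the rate of full cooperation. The middle term governs the entire range between them. It comes from the following inequality, which we prove for every achievable rate $R$ in every network, symmetric or not:
\begin{equation}
2\sinh R\le\sum_{j=1}^K\sqrt{P_j(1-e^{-2\Gamma_j})}. \label{eq:sinh}
\end{equation}

The main step is a code that meets \eqref{eq:sinh} with equality. In the Marton scheme used without feedback, the source spends link capacity to correlate the relays' codewords, and pays again in every block. But after a block has been sent, the parts of the codewords that the destination could not estimate are still dependent. With feedback, each relay can compute its own part. We choose the input law so that these parts are \emph{independently degraded copies of the next inputs}. The source then pays only for restoring the dependence that the channel consumed. Relay $j$ needs a link of rate just $I(X_j;Y)$, while the network carries $I(X_1,\dots,X_K;Y)$.

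Our second result is that with two arbitrary relays the cut-set bound is achievable. Thus the conclusion of \cite{CEG79} extends to two relays in this network. By \eqref{eq:FK}, it does not extend to many relays.

\subsection{Related Works}
\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Diamond, no feedback & MAC with feedback & Diamond with feedback\\
\hline
Two arbitrary senders & some ranges \cite{KLC15,SBK16} & region \cite{Ozarow}, all $\eps$ \cite{TFT} & Theorem~\ref{thm:two}\\
\hline
$K$ identical senders & some ranges \cite{SBKS17} & sum capacity \cite{Kramer02,SGK20} & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Capacity results for senders that share a Gaussian MAC. The last column holds for all parameters and all $\eps\in[0,1)$.}
\label{tab}
\end{table}

Table~\ref{tab} lists the closest results. Diamond networks go back to Schein \cite{Schein}, and the version with noiseless links to Traskov and Kramer \cite{TK07}. Kang, Liu and Chong \cite{KLC15} and Saeedi Bidokhti and Kramer \cite{SBK16} improved on the cut-set bound without feedback and found the capacity in certain ranges. For two relays with $P=1$, the bounds of \cite{SBK16} do not meet for links between $0.6942$ and $1.1610$ bits. More relays, and conferencing relays, are treated in \cite{SBKS17,DSS22}. The gain from feedback in general Gaussian multi-hop networks is studied in \cite{CFO13}.

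For the symmetric MAC with feedback, Kramer \cite{Kramer02} introduced Fourier modulation of estimation errors. Ardestanizadeh \emph{et al.} \cite{AWKJ12} proved it optimal among linear schemes, and Sula, Gastpar and Kramer \cite{SGK20} proved it optimal among all schemes, using dependence balance \cite{HW89,KG06}. That sum capacity corresponds to the single point of \eqref{eq:FK} at which the first two terms cross. The covariance matrices in our Lemma~\ref{lem:family} extend those of \cite{Kramer02,AWKJ12}.

Our scheme is built from Marton coding \cite{Marton}, Wyner--Ziv binning \cite{WZ}, backward decoding \cite{WvdM85} and a likelihood encoder \cite{YAG13,SCP16}. Carrying feedback-induced correlation from one block to the next appears in \cite{VP11}, and the degradation condition is in the spirit of posterior matching \cite{SF11}. The power control argument is that of \cite{Yang15,TFT}. In the converse, conditioning on correct decoding is a standard device; see \cite{TW20}. Transport maps were used for entropy inequalities in \cite{Rioul17}, and Wasserstein continuity of entropy was developed in \cite{PW16}.

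\subsection{Paper Organization}
Section~\ref{sec:sym} defines the model and treats identical relays. Its two propositions hold for arbitrary networks. Section~\ref{sec:asym} applies them to asymmetric networks, and Section~\ref{sec:concl} says what remains open. Two lemmas are proved in the appendices.

\section{Symmetric Diamond Network with Feedback}\label{sec:sym}
\subsection{Notation, Channel Model, and Definitions}
\subsubsection{Notation}
Information is measured in nats. We write $[K]:=\{1,\dots,K\}$, $X_\calS:=(X_j)_{j\in\calS}$, and $\bone$ for the all-ones vector. For a real random variable, $\|X\|:=(\bbE X^2)^{1/2}$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $h_0:=\frac12\ln(2\pi e)$. The circularly symmetric complex Gaussian law with covariance $\Sigma$ is $\mathcal{CN}(0,\Sigma)$.

\subsubsection{Channel Model}
There are $K\ge2$ relays, with positive powers $\bP=(P_j)$ and positive link capacities $\bG=(\Gamma_j)$. At time $k$ the destination observes $Y_k=\sum_jX_{jk}+Z_k$. The $Z_k$ are i.i.d.\ standard normal and independent of the message. Channel gains are absorbed into the powers.

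\subsubsection{Basic Definitions}
\begin{definition}
An $(n,M,\bP,\bG,\eps)$-code for a message $W$ uniform on $[M]$ consists of the following.
\begin{itemize}
\item Source encoders $V_{jk}=g_{jk}(W,Y^{k-1})\in\mathcal V_{jk}$, where $\sum_{i\le k}\ln|\mathcal V_{ji}|\le k\Gamma_j$ for all $j\in[K]$ and $k\in[n]$.
\item Relay encoders $X_{jk}=f_{jk}(V_j^k,Y^{k-1})$ with $\frac1n\sum_k\bbE X_{jk}^2\le P_j$.
\item A decoder $\hat w$ with $\Pr(\hat w(Y^n)\ne W)\le\eps$.
\end{itemize}
The largest such $M$ is $M^*_{\rm fb}(n,\bP,\bG,\eps)$.
\end{definition}
This definition lets a link save unused capacity for later. That is only a convenience: by interleaving two copies of our scheme, the link symbols can be spread evenly in time.

\begin{definition}
For $\eps\in[0,1)$, a rate $R$ is \emph{$\eps$-achievable} if there are $(n,M_n,\bP,\bG,\eps_n)$-codes with $\liminf\frac1n\ln M_n\ge R$ and $\limsup\eps_n\le\eps$. The supremum of such rates is the \emph{$\eps$-capacity} $C^*_{\rm fb}(\bP,\bG,\eps)$. The capacity is its value at $\eps=0$.
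\end{definition}
Throughout, $\bar P_j:=P_j/(1-\eps)$.

\subsection{Main Result}
\begin{theorem}\label{thm:main}
Let $K\ge2$, $P_j=P$ and $\Gamma_j=\Gamma$ for all $j$. For every $\eps\in[0,1)$,
\begin{equation}
C^*_{\rm fb}(\bP,\bG,\eps)=F_K\Big(\frac P{1-\eps},\Gamma\Big).
\end{equation}
Moreover, $\ln M^*_{\rm fb}(n,\bP,\bG,\eps)\le nF_K(P/(1-\eps),\Gamma)+O(\sqrt n)$.
\end{theorem}
We make three remarks.

First, feedback can increase the capacity. For $K=2$, $P=1$ and links of half a bit, the capacity without feedback is $0.928$ bits \cite{SBK16}, while \eqref{eq:FK} gives $0.950$ bits.

Second, the cut-set bound $\max_p\min_\calS\{\sum_{j\notin\calS}\Gamma_j+I(X_\calS;Y|X_{\calS^c})\}$ is not tight in general. Take $P=2/K$, $\Gamma=1/K$ and $K\to\infty$. Then $F_K\to\arsinh1=0.881\ldots$. For Gaussian inputs with pairwise correlation $\rho$ and $|\calS|=s$,
\[
I(X_\calS;Y|X_{\calS^c})=\rvC\Big(\frac{sP(1-\rho)(1+(K-1)\rho)}{1+(K-s-1)\rho}\Big).
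\]
With $\rho=K^{-1/2}$ and $s/K\to u$, the value of the cut tends to $1-u+\artanh u\ge1$. So the cut-set bound tends to $1$.

Third, suppose that the power constraints must hold almost surely. Then the $\eps$-capacity is $F_K(P,\Gamma)$ for every $\eps<1$, so the strong converse holds. Indeed, the code of Proposition~\ref{prop:ach} meets such constraints, and the converse proof applies with $\bar P_j$ replaced by $P_j$.

\subsection{Proof of Achievability}\label{sec:ach}
We begin with a covering lemma. Let $(E,X'_1,\dots,X'_K)$ have a joint density $p$, extended i.i.d.\ to sequences of length $m$. Assume that
\[
\kappa(\calS):=\sum_{j\in\calS}h(X_j')-h(X'_\calS|E)
\]
is finite for all $\calS\subseteq[K]$. Fix integers $L_1,\dots,L_K,M_0$ and a message $w\in[M_0]$. Draw a sequence $e\sim p$, and consider two ways to generate codebooks $\{x_j(\ell_j)\}_{\ell_j\in[L_j]}$, a map $\mu:\prod_j[L_j]\to[M_0]$ and a tuple $\ell=(\ell_1,\dots,\ell_K)$.
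\begin{itemize}
\item \emph{Actual.} All codewords are independent, with the marginal laws of the $X_j'$. The values of $\mu$ are independent and uniform. Then $\ell$ is drawn with probability proportional to
\begin{equation}
\omega(\ell):=M_0\,\bone\{\mu(\ell)=w\}\,\frac{p(x_1(\ell_1),\dots,x_K(\ell_K)\,|\,e)}{\prod_jp(x_j(\ell_j))}, \label{eq:weight}
\end{equation}
and is arbitrary if all the weights vanish.
\item \emph{Planted.} The tuple $\ell$ is uniform, its $K$ codewords are drawn from $p(\cdot|e)$, and $\mu(\ell)=w$. All other codewords and values of $\mu$ are drawn independently as above.
\end{itemize}

\begin{lemma}\label{lem:cover}
Suppose that, for some fixed $\delta>0$ and every nonempty $\calS\subseteq[K]$,
\begin{equation}
\sum_{j\in\calS}\ln L_j\ge m(\kappa(\calS)+\delta)+\bone\{\calS=[K]\}\ln M_0. \label{eq:covercond}
\end{equation}
Then the total variation distance between the two joint laws of $e$, the codebooks, $\mu$ and $\ell$ tends to $0$ as $m\to\infty$.
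\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cover}.
\end{IEEEproof}

\begin{proposition}\label{prop:ach}
Let $\Sigma$ be a $K\times K$ Hermitian positive definite matrix, and put $\nu:=1+\bone^T\Sigma\bone$ and $c:=\Sigma\bone/\sqrt\nu$. Suppose that
\begin{equation}
\Sigma-cc^\dagger=A\Sigma A^\dagger+\Lambda \label{eq:degraded}
\end{equation}
for a diagonal matrix $A$ and a positive definite diagonal matrix $\Lambda$. If
\begin{equation}
\Sigma_{jj}\le P_j\quad\text{and}\quad-\tfrac12\ln\big(1-|c_j|^2/\Sigma_{jj}\big)\le\Gamma_j\qquad\text{for all }j, \label{eq:resources}
\end{equation}
then $C^*_{\rm fb}(\bP,\bG,0)\ge\frac12\ln\nu$.
\end{proposition}
\begin{IEEEproof}
We send a complex symbol $x$ as the two real inputs $\sqrt2\,{\rm Re}\,x$ and $\sqrt2\,{\rm Im}\,x$. This gives the channel \eqref{eq:channel} with noise $\mathcal{CN}(0,1)$, the same powers, and links of $2\Gamma_j$ nats per symbol.

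\subsubsection{Single-Letter Quantities}
Let $X\sim\mathcal{CN}(0,\Sigma)$ and $Y=\sum_jX_j+Z$. The estimation error
\[
E:=X-cY/\sqrt\nu
\]
is independent of $Y$ and has covariance $\Sigma-cc^\dagger$. By \eqref{eq:degraded}, we can extend the probability space so that
\[
E=AX'+N,
\]
where $X'\sim\mathcal{CN}(0,\Sigma)$, $N\sim\mathcal{CN}(0,\Lambda)$ and $Y$ are independent. The vector $X'$ plays the role of the next input. Define
\[
a_j:=I(X_j;Y)=h(X_j)-h(E_j),\qquad s_j:=I(X_j';E_j)=h(E_j)-h(N_j).
\]
By \eqref{eq:resources}, $a_j\le2\Gamma_j$. Since $(E,X')$ is independent of $Y$,
\begin{equation}
I(X_j;X_j',Y)=a_j+s_j. \label{eq:back}
\end{equation}
For every nonempty $\calS$ we have
\begin{align}
\sum_{j\in\calS}(a_j+s_j)-\kappa(\calS)&=h(X'_\calS|E)-\sum_{j\in\calS}h(N_j)\nonumber\\
&\overset{(a)}=h(X'_\calS,E_{\calS^c})-h(E)\nonumber\\
&\overset{(b)}\ge h(X_\calS)+h(E_{\calS^c})-I(X_\calS;X_{\calS^c})-h(E)\nonumber\\
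&\overset{(c)}=I(X;Y)-I(X_{\calS^c};Y)=I(X_\calS;Y|X_{\calS^c}). \label{eq:slack}
\end{align}
Here (a) holds because $A$ is diagonal and the entries of $N$ are independent of each other and of $X'$. Step (b) is the data processing inequality $I(X'_\calS;E_{\calS^c})\le I(X'_\calS;X'_{\calS^c})$. Step (c) uses $h(E_{\calS^c})=h(X_{\calS^c}|Y)$ and $h(E)=h(X|Y)$.

The right side of \eqref{eq:slack} is positive because $\Sigma$ is positive definite. It equals $\ln\nu$ for $\calS=[K]$. Choose $\delta>0$ with $(K+1)\delta$ smaller than all these values, and set
\[
L_j:=\big\lceil e^{m(a_j+s_j-\delta)}\big\rceil,\qquad M_0:=\big\lfloor e^{m(\ln\nu-(K+1)\delta)}\big\rfloor.
\]
Then \eqref{eq:covercond} holds.

\subsubsection{Encoding}
A block consists of $m$ complex symbols. We use one idle block, then $B$ data blocks carrying messages $w_1,\dots,w_B\in[M_0]$, and then a termination phase. For each data block $b$, independently generate codebooks $x_{jb}(\cdot)$ and a map $\mu_b$ as in the actual experiment. Also generate independent uniformly random hash functions $\beta_{jb}:[L_j]\to[\lfloor e^{ma_j}\rfloor]$. Let $e_0$ be a public sequence of $m$ i.i.d.\ copies of $E$.

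Before block $b$, the source knows $e_{b-1}=(e_{j,b-1})_j$ and relay $j$ knows $e_{j,b-1}$. The block proceeds as follows.
\begin{itemize}
\item The source draws $\ell_b=(\ell_{jb})_j$ by \eqref{eq:weight}, with $e=e_{b-1}$ and $w=w_b$. It sends $\beta_{jb}(\ell_{jb})$ over link $j$.
\item Relay $j$ finds the unique index with this hash value whose codeword has information density at least $m(s_j-\delta/2)$ with $e_{j,b-1}$. The density is that of the pair $(X_j',E_j)$.
\item Relay $j$ transmits this codeword. It stays silent if there is no unique index, or if the energy of the codeword exceeds $m(1+1/B)\Sigma_{jj}$.
\item From the output $y_b$, the source and relay $j$ compute $e_{jb}:=x_{jb}(\ell_{jb})-c_jy_b/\sqrt\nu$, each using its own version of the index.
\end{itemize}
In the termination phase, the source sends $\ell_B$ over link $1$, and relay $1$ forwards it with a point-to-point code whose codewords have power at most $P_1$. Since $\ell_B$ has $O(m)$ nats, a number $B_0$ of blocks that does not depend on $B$ or $m$ suffices for vanishing error probability.

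\subsubsection{Decoding}
The destination obtains $\ell_B$ and works backward, treating each relay separately. Given $\ell_{j,b+1}$, it finds the unique $\ell_{jb}$ whose codeword has information density at least $m(a_j+s_j-\delta/2)$ with $(x_{j,b+1}(\ell_{j,b+1}),y_b)$. The density is that of the pair in \eqref{eq:back}. It outputs $\hat w_b=\mu_b(\ell_b)$.

\subsubsection{Error Probability Analysis}
Consider an auxiliary system in which every relay is told its index and always transmits its codeword. It agrees with the real system until a decoding rule or an energy test first fails. So it suffices to bound the probability of a failure, or of $\mu_b(\ell_b)\neq w_b$, in the auxiliary system.

Replace the actual experiment by the planted one in blocks $1,2,\dots,B$, in this order. Once the blocks before $b$ have been replaced, $e_{b-1}$ consists of i.i.d.\ copies of $E$. Lemma~\ref{lem:cover} therefore shows that each replacement changes the law of the whole system by $o(1)$ in total variation.

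In the planted system, $\mu_b(\ell_b)=w_b$. The input of block $b$, its output and the input of block $b+1$ are i.i.d.\ copies of $(X,Y,X')$. Likewise, $e_{b-1}$ and the input of block $b$ are i.i.d.\ copies of $(E,X')$. By the law of large numbers and \eqref{eq:back}, the correct codewords pass all tests with probability $1-o(1)$.

The unselected codewords are independent of all these sequences. Such a codeword has information density at least $t$ with probability at most $e^{-t}$. Hence a wrong index passes the test at relay $j$ with probability at most
\[
(L_j-1)\,e^{-m(s_j-\delta/2)}\big/\lfloor e^{ma_j}\rfloor\le2e^{-m\delta/2},
\]
and at the destination with probability at most $(L_j-1)e^{-m(a_j+s_j-\delta/2)}\le e^{-m\delta/2}$. For fixed $B$, the total error probability thus tends to $0$ as $m\to\infty$.

\subsubsection{Power, Link and Rate Analysis}
Because of the idle block, the power and link constraints hold for every realization of the randomness and the noise. We may therefore fix the codebooks, the maps, $e_0$ and the source's random choices so that the error probability still vanishes. The rate per real channel use is $B\ln M_0/(2m(B+1+B_0))$, and other blocklengths are handled by adding idle time. Letting $m\to\infty$, then $B\to\infty$, then $\delta\to0$ gives $\frac12\ln\nu$.
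\end{IEEEproof}

The next lemma supplies solutions of \eqref{eq:degraded}.
\begin{lemma}\label{lem:family}
Let $c_j>0$ and $R>0$ satisfy $\sum_jc_j=2\sinh R$. Let $\alpha_j\in\mathbb C$ satisfy $|\alpha_j|<1$, and suppose that all the numbers
\[
d_j:=c_j\Big(e^R-\sum_{i=1}^K\frac{c_i}{1-\alpha_j\bar\alpha_i}\Big)
\]
are real and positive. Then the matrix
\[
\Sigma_{ji}:=\frac{c_jc_i}{1-\alpha_j\bar\alpha_i}+d_j\bone\{j=i\}
\]
is positive definite and satisfies \eqref{eq:degraded}, with this vector $c$ and with $\nu=e^{2R}$.
\end{lemma}
\begin{IEEEproof}
Put $A=\diag(\alpha_j)$. Then $\Sigma=\sum_{t\ge0}(A^tc)(A^tc)^\dagger+\diag(d_j)$ is positive definite, and
\[
\Sigma-A\Sigma A^\dagger=cc^\dagger+\diag\big(d_j(1-|\alpha_j|^2)\big).
\]
The definition of $d_j$ says that $\Sigma\bone=e^Rc$. Hence $1+\bone^T\Sigma\bone=1+2e^R\sinh R=e^{2R}$.
\end{IEEEproof}

\begin{lemma}\label{lem:power}
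For every network, $C^*_{\rm fb}(\bP,\bG,\eps)\ge C^*_{\rm fb}(\bP/(1-\eps),\bG,0)$.
\end{lemma}
\begin{IEEEproof}
Take codes with powers $\bar P_j$, $M$ messages and vanishing error probability. Add $\lceil M\eps/(1-\eps)\rceil$ further messages, for which the relays stay silent. A constant number of initial channel uses suffices to tell each relay which case applies. The expected powers are at most $P_j$, and the limit superior of the error probability is at most $\eps$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the direct part of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:power} we may take $\eps=0$. Fix $0<R<F_K(P,\Gamma)$, and let every $c_j$ equal $c:=(2/K)\sinh R$. We apply Lemma~\ref{lem:family} to two families, indexed by $x\ge0$.
\begin{itemize}
\item Let $\alpha_j=\sqrt x\,e^{2\pi\mathrm ij/K}$. Then $\sum_i(1-\alpha_j\bar\alpha_i)^{-1}=K/(1-x^K)$, so
\[
d_j=ce^{-R}\,\frac{1-e^{2R}x^K}{1-x^K},
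\]
which is positive for $0\le x<e^{-2R/K}$.
\item Let $\alpha_j=\sqrt x$. Then
\[
d_j=ce^{-R}\,\frac{1-e^{2R}x}{1-x},
\]
which is positive for $0\le x<e^{-2R}$.
\end{itemize}
In both families $\Sigma_{jj}=c^2/(1-x)+d_j$ is continuous in $x$ and does not depend on $j$. The families agree at $x=0$. At their other ends, $\Sigma_{jj}$ tends to $c^2/(1-e^{-2R/K})$ and $c^2/(1-e^{-2R})$, respectively. Hence, for every $\gamma\in(R/K,R)$, some member has
\[
\Sigma_{jj}=\frac{c^2}{1-e^{-2\gamma}},\qquad\text{that is,}\qquad-\tfrac12\ln(1-c^2/\Sigma_{jj})=\gamma.
\]

If $\Gamma<R$, take $\gamma=\Gamma$. This is allowed because $R<K\Gamma$, and the middle term of \eqref{eq:FK} gives $\Sigma_{jj}<P$. If $\Gamma\ge R$, take $\gamma$ close to $R$. Then $\Sigma_{jj}$ is close to $(e^{2R}-1)/K^2$, which is less than $P$ by the last term of \eqref{eq:FK}. In both cases \eqref{eq:resources} holds, and Proposition~\ref{prop:ach} gives the rate $R$.
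\end{IEEEproof}

\subsection{Proof of Converse}\label{sec:conv}
\paragraph*{Outline}
Lemma~\ref{lem:single} conditions on correct decoding and reduces any code to one channel use with slightly perturbed noise. Lemma~\ref{lem:transport} is the transport inequality for such a channel use. Proposition~\ref{prop:conv} combines them.

We use Talagrand's inequality \cite{Tal96} in the following form. If $Z$ has a density and distribution function $F$, then $\tilde Z:=\Phi^{-1}(F(Z))$ is standard normal and
\[
\bbE(Z-\tilde Z)^2\le2D(P_Z\|\mathcal N(0,1)).
\]

\begin{lemma}\label{lem:single}
Given an $(n,M,\bP,\bG,\eps)$-code, put $R:=\frac1n\ln M$ and $\eta:=\sqrt{\frac2n\ln\frac1{1-\eps}}$. There are random variables $U,X_1,\dots,X_K,Z,\tilde Z$ with the following properties, where $Y:=\sum_jX_j+Z$.
\begin{enumerate}
\item Given $U$, the $X_j$ take finitely many values and $Y$ has a density.
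\item $\tilde Z$ is standard normal and independent of $(U,X_1,\dots,X_K)$, and $\|Z-\tilde Z\|\le\eta$.
\item $\|X_j\|^2\le\bar P_j$ and $I(X_j;Y|U)\le\Gamma_j$ for all $j$.
\item $h(Y|U)-h_0\ge R-\eta-\eta^2/2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $Q$ be the law of $(W,Z^n)$ conditioned on correct decoding, and let $e^{-\Delta}\ge1-\eps$ be the probability of that event. Then $\Delta/n\le\eta^2/2$. We work under $Q$. With $\tau$ uniform on $[n]$ and independent of everything else, put
\[
U:=(\tau,Y^{\tau-1}),\qquad X_j:=X_{j\tau},\qquad Z:=Z_\tau.
\]
Property 1 holds because the inputs at time $k$ are functions of $(W,Y^{k-1})$ and $Q$ is absolutely continuous with respect to the original law.

The relative entropy of $Q$ with respect to the original law is $\Delta$. By the chain rule,
\[
\sum_kD\big(Q_{Z_k|W,Z^{k-1}}\,\big\|\,\mathcal N(0,1)\,\big|\,Q\big)\le\Delta.
\]
The past outputs and the current inputs are functions of $(W,Z^{k-1})$. So by convexity, the conditional relative entropy of $Z$ given $(U,X_1,\dots,X_K)$ is at most $\Delta/n$. Talagrand's inequality, applied conditionally, gives property 2.

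The density of $Q$ with respect to the original law is at most $1/(1-\eps)$, so $\|X_j\|^2\le\bar P_j$. Since $X_{jk}$ is a function of $(V_j^n,Y^{k-1})$,
\[
nI(X_j;Y|U)\le\sum_kI(V_j^n;Y_k|Y^{k-1})=I(V_j^n;Y^n)\le n\Gamma_j.
\]
This is property 3.

Under $Q$ we have $W=\hat w(Y^n)$. The density of $Y^n$, evaluated at $Y^n$, is therefore $e^\Delta M^{-1}\prod_k\phi(Z_k)$. Taking the expected logarithm gives
\[
h(Y|U)=\tfrac1nh(Y^n)=R-\tfrac\Delta n+h_0+\tfrac12(\|Z\|^2-1).
\]
Property 2 implies $\|Z\|^2\ge1-2\eta$, and property 4 follows.
\end{IEEEproof}

\begin{lemma}\label{lem:transport}
Suppose that properties 1 and 2 hold, that the $X_j$ have finite second moments, and that $h(Y|U)$ is finite. Then
\[
2\sinh\big(h(Y|U)-h_0-\eta-\tfrac{\eta^2}2\big)\le\sum_j\|X_j\|\Big(\sqrt{1-e^{-2I(X_j;Y|U)}}+2\eta\Big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:transport}.
\end{IEEEproof}

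We also need a maximum entropy bound. If $J$ is a linear combination of the $X_j$, property 2 gives $\|J+Z\|\le\sqrt{1+\|J\|^2}+\eta$. Hence
\begin{equation}
h(J+Z)-h_0\le\ln\|J+Z\|\le\rvC(\|J\|^2)+\eta. \label{eq:maxent}
\end{equation}

\begin{proposition}\label{prop:conv}
With $R$ and $\eta$ as in Lemma~\ref{lem:single}, every $(n,M,\bP,\bG,\eps)$-code satisfies
\begin{align}
R&\le\sum_j\Gamma_j+\eta^2/2,\label{eq:c1}\\
2\sinh(R-2\eta-\eta^2)&\le\sum_j\sqrt{\bar P_j}\Big(\sqrt{1-e^{-2\Gamma_j}}+2\eta\Big),\label{eq:c2}\\
R&\le\rvC\Big(\Big(\sum_j\sqrt{\bar P_j}\Big)^2\Big)+2\eta+\eta^2/2.\label{eq:c3}
\end{align}
\end{proposition}
\begin{IEEEproof}
For a tuple $v$ of link sequences, define
\[
q_v(y^n):=\prod_k\phi\Big(y_k-\sum_jf_{jk}(v_j^k,y^{k-1})\Big),
\]
which is a probability density in $y^n$. Let $v(y^n)$ be the tuple that the source sends when its message is $\hat w(y^n)$ and its feedback is $y^n$. The probability of correct decoding is
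\[
\frac1M\int q_{v(y^n)}(y^n)\,dy^n\le\frac1M\sum_v\int q_v(y^n)\,dy^n\le\frac1Me^{n\sum_j\Gamma_j}.
\]
This proves \eqref{eq:c1}. Inequality \eqref{eq:c2} follows from Lemmas~\ref{lem:single} and~\ref{lem:transport}. Inequality \eqref{eq:c3} follows from property 4 and \eqref{eq:maxent} with $J=\sum_jX_j$.
\end{IEEEproof}

Since $\eta=O(n^{-1/2})$ and $\arsinh$ is $1$-Lipschitz, Proposition~\ref{prop:conv} gives the bound on $\ln M^*_{\rm fb}$ in Theorem~\ref{thm:main}. To bound the $\eps$-capacity, apply it with any $\eps'>\eps$ and let $\eps'\downarrow\eps$. This completes the proof of Theorem~\ref{thm:main}. The same argument proves \eqref{eq:sinh}.

\section{Asymmetric Diamond Networks with Feedback}\label{sec:asym}
\subsection{Definitions}
The model is unchanged. For $K=2$, the cut-set bound is
\begin{multline*}
F_{\rm cs}(\bP,\bG):=\max_{0\le\rho\le1}\min\Big\{\Gamma_1+\Gamma_2,\ \ \Gamma_1+\rvC(P_2(1-\rho^2)),\\
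\Gamma_2+\rvC(P_1(1-\rho^2)),\ \ \rvC\big(P_1+P_2+2\rho\sqrt{P_1P_2}\big)\Big\}.
\end{multline*}
For general $K$, put
\[
c_j:=\sqrt{\bar P_j(1-e^{-2\Gamma_j})},\qquad R_0:=\arsinh\Big(\tfrac12\sum_jc_j\Big).
\]
\begin{definition}
The triple $(\bP,\bG,\eps)$ is \emph{balanced} if there are $\alpha_j\in\mathbb C$ with $|\alpha_j|<e^{-\Gamma_j}$ such that
\begin{equation}
\bar P_j+\sum_{i\ne j}\frac{c_jc_i}{1-\alpha_j\bar\alpha_i}=c_je^{R_0}\qquad\text{for all }j. \label{eq:balanced}
\end{equation}
\end{definition}

\subsection{Main Results}
\begin{theorem}\label{thm:two}
Let $K=2$. For all $\bP$, $\bG$ and $\eps\in[0,1)$,
\[
C^*_{\rm fb}(\bP,\bG,\eps)=F_{\rm cs}(\bP/(1-\eps),\bG).
\]
Moreover, $\ln M^*_{\rm fb}(n,\bP,\bG,\eps)\le nF_{\rm cs}(\bP/(1-\eps),\bG)+O(\sqrt n)$.
\end{theorem}

\begin{theorem}\label{thm:bal}
If $(\bP,\bG,\eps)$ is balanced, then $C^*_{\rm fb}(\bP,\bG,\eps)=R_0$. For every $K\ge3$, every $\bP$ and every $\eps\in[0,1)$, this applies to a nonempty open set of vectors $\bG$.
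\end{theorem}

\subsection{Proof of Achievability}
By Lemma~\ref{lem:power}, we may take $\eps=0$ throughout this subsection.

We use Ozarow's theorem \cite{Ozarow}: for $\rho\in[0,1]$, the two-user Gaussian MAC with feedback supports every pair with $R_j\le\rvC(P_j(1-\rho^2))$ and $R_1+R_2\le\rvC(P_1+P_2+2\rho\sqrt{P_1P_2})$. If also $R_j\le\Gamma_j$, then the diamond network supports the rate $R_1+R_2$. Indeed, the relays run a long succession of MAC codes, and the source sends each pair of messages during the preceding block.

\begin{IEEEproof}[Proof of the direct part of Theorem~\ref{thm:two}]
Fix $0<R<F_{\rm cs}(\bP,\bG)$, and let $\rho_0$ attain the maximum in $F_{\rm cs}$.

Suppose first that $R\le\rvC(P_1+P_2)$. Each of $\Gamma_1+\Gamma_2$, $\Gamma_1+\rvC(P_2)$, $\rvC(P_1)+\Gamma_2$ and $\rvC(P_1)+\rvC(P_2)$ is at least $R$. So we can write $R=R_1+R_2$ with $0\le R_j\le\min\{\Gamma_j,\rvC(P_j)\}$ and use Ozarow's theorem with $\rho=0$.

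Otherwise there is $\rho\in(0,\rho_0)$ with $R=\rvC(P_1+P_2+2\rho\sqrt{P_1P_2})$. Let $\Sigma$ be the covariance matrix with variances $P_1,P_2$ and correlation coefficient $\rho$. Take $c$ and $\nu=e^{2R}$ as in Proposition~\ref{prop:ach}. For real Gaussian inputs with this covariance, and $\{i,j\}=\{1,2\}$,
\[
\gamma_j:=I(X_j;Y)=-\tfrac12\ln(1-c_j^2/P_j)=R-\rvC(P_i(1-\rho^2))<\Gamma_j,
\]
where the inequality uses $\rho<\rho_0$. There are two cases.

If $\gamma_1+\gamma_2\le R$, choose $R_j\in[\gamma_j,\Gamma_j]$ with $R_1+R_2=R$. Then $R_j\le R-\gamma_i=\rvC(P_j(1-\rho^2))$, and Ozarow's theorem applies.

If $\gamma_1+\gamma_2>R$, consider $\Sigma-cc^T$. Its diagonal entries are $P_je^{-2\gamma_j}$ and its determinant is $e^{-2R}\det\Sigma$. Its correlation coefficient $\rho'$ therefore satisfies
\[
1-\rho'^2=(1-\rho^2)\,e^{2(\gamma_1+\gamma_2-R)}>1-\rho^2.
\]
So $t:=|\rho'|/\rho<1$, and \eqref{eq:degraded} holds with
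\[
A=\sqrt t\,\diag(e^{-\gamma_1},\pm e^{-\gamma_2}),\qquad\Lambda=(1-t)\diag(P_je^{-2\gamma_j}),
\]
where the sign is that of $\rho'$. Proposition~\ref{prop:ach} gives the rate $R$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the direct part of Theorem~\ref{thm:bal}]
Apply Lemma~\ref{lem:family} with $R=R_0$. By \eqref{eq:balanced}, $d_j=P_j-c_j^2/(1-|\alpha_j|^2)$, which is positive because $|\alpha_j|<e^{-\Gamma_j}$. Thus $\Sigma_{jj}=P_j$, both conditions in \eqref{eq:resources} hold with equality, and Proposition~\ref{prop:ach} gives the rate $R_0$.

We next construct one balanced $\bG$ for a given $\bP$. For $y\in(0,1]$ and $\sigma\ge0$, let $c_j(y,\sigma)$ be the positive root of
\begin{equation}
P_j/c-(1+\sigma)c=y-\sigma(1/y-y). \label{eq:root}
\end{equation}
The function $\sum_jc_j(y,\sigma)-(1/y-y)$ is continuous. For $\sigma=0$ it is positive at $y=1$ and negative at some small $y_0>0$. So for small $\sigma>0$ it has a zero $y\in(y_0,1)$, and there the right side of \eqref{eq:root} is positive. Take these $c_j$, and let every $\alpha_j$ equal $\sqrt{\sigma/(1+\sigma)}$. Then $(1+\sigma)c_j^2<P_j$, so the $c_j$ come from link capacities with $\alpha_j<e^{-\Gamma_j}$. Also $e^{R_0}=1/y$, and \eqref{eq:root} becomes \eqref{eq:balanced}.

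Finally, regard the left side of \eqref{eq:balanced} as a function of $(\ln\alpha_j)_j$, for real positive $\alpha_j$. Its Jacobian is symmetric, with quadratic form
\[
u\mapsto\sum_{i<j}\frac{c_ic_j\alpha_i\alpha_j}{(1-\alpha_i\alpha_j)^2}\,(u_i+u_j)^2.
\]
This form is positive definite for $K\ge3$. By the implicit function theorem, all nearby vectors $\bG$ are balanced too.
\end{IEEEproof}

\subsection{Proof of Converse}
The converse of Theorem~\ref{thm:bal} is \eqref{eq:c2}. For Theorem~\ref{thm:two}, take the variables of Lemma~\ref{lem:single}. As in \cite{TFT}, we use the single correlation parameter
\[
\rho:=\frac{\bbE[X_1X_2]}{\sqrt{\bar P_1\bar P_2}}\in[-1,1].
\]
Then $\|X_1+X_2\|^2\le\bar P_1+\bar P_2+2|\rho|\sqrt{\bar P_1\bar P_2}$. Property 4 and \eqref{eq:maxent} give
\[
R\le\rvC\Big(\bar P_1+\bar P_2+2|\rho|\sqrt{\bar P_1\bar P_2}\Big)+2\eta+\eta^2/2.
\]
Next, $J:=X_2-\rho\sqrt{\bar P_2/\bar P_1}\,X_1$ satisfies $\|J\|^2\le\bar P_2(1-\rho^2)$. By property 3,
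\[
h(Y|U)\le\Gamma_1+h(Y|U,X_1)\le\Gamma_1+h(J+Z).
\]
Property 4 and \eqref{eq:maxent} now give
\[
R\le\Gamma_1+\rvC(\bar P_2(1-\rho^2))+2\eta+\eta^2/2,
\]
and the same holds with the indices exchanged. Together with \eqref{eq:c1}, these bounds yield $R\le F_{\rm cs}(\bP/(1-\eps),\bG)+O(n^{-1/2})$. In both theorems, the bound on the $\eps$-capacity follows by continuity in $\eps$, as in Section~\ref{sec:conv}. \hfill\IEEEQED

\section{Conclusion}\label{sec:concl}
We have determined the capacity and the $\eps$-capacity of the Gaussian multiple access diamond network with feedback, for any number of identical relays and for any two relays. The cut-set bound is tight in the second case and can be loose in the first.

Three questions remain open. For $K\ge3$ unequal relays, we have the capacity only for balanced networks. The general case is closely tied to the feedback capacity region of the $K$-user Gaussian MAC, which we do not determine. Our scheme also needs feedback at both the source and the relays, and we do not know the capacity when only one of them has it. Finally, we have bounded the second-order term only from above.

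\appendices
\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}
Let $P$ be the actual law of $e$, the codebooks and $\mu$. Let $Q$ be the planted law of these variables together with $\ell$. By Bayes' rule,
\[
Q(\,\cdot\,,\ell)=\frac{\omega(\ell)}{\prod_jL_j}\,P(\cdot).
\]
So the marginal of $Q$ has density $\Omega:=\sum_\ell\omega(\ell)/\prod_jL_j$ with respect to $P$. When $\Omega>0$, the conditional law of $\ell$ is the same in the two experiments. The total variation distance is therefore
\[
\bbE_P(\Omega-1)^+=\bbE_Q(1-1/\Omega)^+.
\]

Under $Q$, let $\mathcal F$ consist of $e$, $\ell$ and the selected codewords $x_1,\dots,x_K$. Put
\[
\lambda_\calS:=\frac{p(x_\calS|e)}{\prod_{j\in\calS}p(x_j)},\qquad\lambda_\emptyset:=1.
\]
Suppose that $\ell'$ agrees with $\ell$ exactly on $\calS\ne[K]$. Averaging over its other codewords and over $\mu(\ell')$ gives $\bbE_Q[\omega(\ell')|\mathcal F]=\lambda_\calS$. There are at most $\prod_{j\notin\calS}L_j$ such tuples. Also $\omega(\ell)=M_0\lambda_{[K]}$. Hence
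\[
\bbE_Q[\Omega|\mathcal F]\le1+\zeta,\qquad\zeta:=\sum_{\calS\ne\emptyset}\frac{M_0^{\bone\{\calS=[K]\}}\lambda_\calS}{\prod_{j\in\calS}L_j}.
\]
By the law of large numbers, $\frac1m\ln\lambda_\calS\to\kappa(\calS)$ in $Q$-probability. So $\zeta\to0$ in $Q$-probability, by \eqref{eq:covercond}.

Fix $\theta>0$ and let $\mathcal G:=\{\zeta\le\theta\}$. Since $\bbE_Q[1/\Omega]\le1$,
\[
\bbE_Q\big[(\Omega+1/\Omega-2)\bone_{\mathcal G}\big]\le(1+\theta)Q(\mathcal G)+1-2Q(\mathcal G)\le\theta+Q(\mathcal G^c).
\]
Now $((1-1/\Omega)^+)^2\le\Omega+1/\Omega-2$. By the Cauchy--Schwarz inequality, the total variation distance is at most $Q(\mathcal G^c)+\sqrt{\theta+Q(\mathcal G^c)}$. Let $m\to\infty$ and then $\theta\to0$.

\section{Proof of Lemma~\ref{lem:transport}}\label{app:transport}
Put $X:=\sum_jX_j$ and $\tilde Y:=X+\tilde Z$. Given $U$, the variable $\tilde Y$ is a finite mixture of unit-variance Gaussians. Let $\tilde p$ and $\tilde F$ be its conditional density and distribution function, and define
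\[
T:=\Phi^{-1}\circ\tilde F,\qquad\tilde G:=T(\tilde Y).
\]
These functions depend on $U$. Given $U$, the variable $\tilde G$ is standard normal.

\emph{Step 1: $T$ is a contraction.} The function $g:=\phi\circ\Phi^{-1}$ is concave, since $g''=-1/g$. By Jensen's inequality,
\[
\tilde p(y)=\bbE\big[g(\Phi(y-X))\,\big|\,U\big]\le g(\tilde F(y))=\phi(T(y)).
\]
As $\tilde p=\phi(T)T'$, we get $0<T'\le1$. Thus $\xi:=-\ln T'(\tilde Y)$ is nonnegative, and the same identity gives $\bbE\xi=h(\tilde Y|U)-h_0$.

\emph{Step 2: correlation with the input.} Given $U$, the difference $T(y)-y$ is bounded. Gaussian integration by parts, first in $\tilde G$ and then in $\tilde Z$, gives
\[
\bbE[\tilde Y\tilde G]=\bbE\big[\tilde G\,T^{-1}(\tilde G)\big]=\bbE e^{\xi},\qquad
\bbE[\tilde Z\tilde G]=\bbE\big[\tilde Z\,T(X+\tilde Z)\big]=\bbE e^{-\xi}.
\]
Subtracting, and using the convexity of $\sinh$ on $[0,\infty)$,
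\begin{equation}
\bbE[X\tilde G]=2\,\bbE\sinh\xi\ge2\sinh\big(h(\tilde Y|U)-h_0\big). \label{eq:s2}
\end{equation}

\emph{Step 3: comparison of entropies.} Let $\psi:=-\ln\tilde p$. Then
\[
\psi'(y)=\bbE[\tilde Z\,|\,\tilde Y=y,U],\qquad\psi''(y)=1-{\rm Var}(X\,|\,\tilde Y=y,U)\le1.
\]
In particular $\|\psi'(\tilde Y)\|\le1$. Since $Y-\tilde Y=Z-\tilde Z$, the nonnegativity of relative entropy and Taylor's theorem give
\begin{align}
h(Y|U)\le\bbE\psi(Y)&\le\bbE\Big[\psi(\tilde Y)+\psi'(\tilde Y)(Z-\tilde Z)+\tfrac12(Z-\tilde Z)^2\Big]\nonumber\\
&\le h(\tilde Y|U)+\eta+\tfrac{\eta^2}2. \label{eq:s3}
\end{align}

\emph{Step 4: passing to the true output.} Let $G:=\Phi^{-1}(F_{Y|U}(Y|U))$. It is standard normal and independent of $U$. By Step 1, $\|T(Y)-\tilde G\|\le\eta$. Given $U$, both $T(Y)$ and $G$ are nondecreasing functions of $Y$. They thus form the monotone coupling of their laws, which minimizes the mean squared distance. As $\tilde G$ has the same conditional law as $G$, we get $\|T(Y)-G\|\le\eta$. Hence $\|G-\tilde G\|\le2\eta$, and
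\begin{equation}
\bbE[X\tilde G]\le\sum_j\big(\bbE[X_jG]+2\eta\|X_j\|\big). \label{eq:s4}
\end{equation}

\emph{Step 5: the share of each relay.} Since $G$ is independent of $U$ and is a function of $(Y,U)$,
\[
I(X_j;G)\le I(X_j;G|U)\le I(X_j;Y|U).
\]
If $\|X_j\|>0$, the linear estimate of $G$ from $X_j$ and the maximum entropy bound give
\[
I(X_j;G)\ge-\tfrac12\ln\Big(1-\frac{(\bbE[X_jG])^2}{\|X_j\|^2}\Big).
\]
Therefore $\bbE[X_jG]\le\|X_j\|\sqrt{1-e^{-2I(X_j;Y|U)}}$, which also holds when $\|X_j\|=0$. Combining this with \eqref{eq:s2}--\eqref{eq:s4} proves the lemma.

\end{document}
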